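\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{convention}[thm]{}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbV}{\mathbb V}
\newcommand{\calO}{\mathcal O}
\newcommand{\calX}{\mathcal X}
\newcommand{\calS}{\mathcal S}
\newcommand{\calR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\bd}{\mathbf d}

\begin{document}

\title{Obstructions to Compactifying Jacobians}
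\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The compactified Jacobians of curves with planar singularities form flat families with mildly singular total spaces. We prove that no construction, modular or not, does the same for all local complete intersection curves. If such a curve has a point of embedding dimension at least five, or a space singularity whose equations vanish to order four, then no proper flat family over its deformation space with log canonical total space dominates the relative Jacobian. In the other direction, we construct a compactification with canonical singularities and boundary of codimension at least two for every integral curve that lies locally on a log canonical complete intersection surface. Together the two results cover every complete intersection singularity with general leading forms.
\end{abstract}

\maketitle

\section{Introduction}

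The subject of this paper is the existence of compactified Jacobians for curves with non-planar singularities. Let $X$ be a singular curve and $\calX\to B$ a versal deformation of $X$. Over the open set $B^\circ\subset B$ of smooth curves, the line bundles of degree $d$ form a smooth projective family $J^d\to B^\circ$. The compactification problem asks for an extension of this family to a proper flat family over $B$ with controlled singularities.

For nodal curves, solutions were given by Oda--Seshadri \cite{OS} and Caporaso \cite{Cap}, and the modular ones are now classified \cite{FPV}. Casalaina-Martin, Kass and Viviani \cite{CMKV} computed their local rings. They showed that the fibers are Gorenstein and semi-log canonical, and that the total space over $B$ is locally toric, with canonical singularities (see also \cite{CMKV2}). For curves with arbitrary planar singularities, fine moduli spaces of rank $1$, torsion-free sheaves are still flat over $B$, and their total spaces are smooth \cite{AIK,FGvS,MRV}.

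Beyond planar singularities, the sheaf-theoretic construction acquires extra components \cite{Rego,KK}. These components are defects of one particular moduli problem, and one could hope to remove them by changing the problem. Our main result is that this is impossible. To state it, write a complete intersection curve singularity of embedding dimension $e$ as
\[
f_1=\dots=f_{e-1}=0\ \text{ in }(\bbC^e,0),\qquad 2\le \ord f_1\le\dots\le\ord f_{e-1}.
\]
We call the singularity \textbf{large} if, for some such choice of equations,
\[
e=3\text{ and }\ord f_1\ge4,\qquad\text{or}\qquad e=4\text{ and }\ord f_2\ge3,\qquad\text{or}\qquad e\ge5.
\]
A prime divisor on a variety over $B$ is \textbf{exceptional} if its image in $B$ has codimension at least $2$. A flat or equidimensional family has no exceptional divisor. The remaining terminology is fixed at the end of this section.

\begin{theoremalpha}\label{ThmA}
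Let $\calX\to B$ be a locally versal family of local complete intersection curves, and suppose that some fiber has a large singularity. Let $Y$ be a normal variety, proper over $B$, that admits a dominant rational map $Y\dashrightarrow J^d$ over $B$. If $(Y,\Delta)$ is log canonical for some effective $\bbQ$-divisor $\Delta$, then $Y$ has an exceptional divisor. In particular, $Y\to B$ is not flat.
\end{theoremalpha}

The theorem assumes no modular interpretation, polarization or group action, and it places no condition on the fibers of $Y\to B$. Because $Y$ is only required to dominate $J^d$, the obstruction survives finite base change and isogeny. For the same reason it applies to every compactification of the relative moduli space of semistable bundles of given rank and degree, and of the relative symmetric product $\operatorname{Sym}^n$ once $n$ is at least the genus. Large singularities occur on integral curves of every genus $g\ge32$ (see \S\ref{SecEx}).

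The list of large singularities cannot be enlarged by lowering the orders. We say that a curve singularity \textbf{lies on a log canonical surface} if its equations can be chosen so that $f_1=\dots=f_{e-2}=0$ is a normal surface germ that is log canonical. Planar singularities are included.

\begin{theoremalpha}\label{ThmB}
Let $\calX\to B$ be a locally versal family of integral local complete intersection curves of genus $g\ge1$. Let $q\colon J\to B$ parameterize the line bundles of degree $g-1$ on all the fibers, and let $\Theta\subset J$ be the theta divisor. Suppose that every singularity of a fiber $X_b$ lies on a log canonical surface. Then over a neighborhood of $b$:
\begin{enumerate}[(i)]
\item the algebra $\calR=\bigoplus_{n\ge0}q_*\calO_J(n\Theta)$ is finitely generated;
\item the variety $Y=\Proj\calR$ has Gorenstein canonical singularities and trivial canonical bundle;
\item $Y$ contains $J$ as an open subset whose complement has codimension at least $2$. In particular, $Y$ has no exceptional divisor.
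\end{enumerate}
Over the curves with planar singularities, $Y$ is the usual compactified Jacobian.
\end{theoremalpha}

Suppose that a non-planar singularity is not large. Then the orders of $f_1,\dots,f_{e-2}$ are $(2)$, $(3)$ or $(2,2)$. If their leading forms define a smooth conic, cubic or quartic curve, then the surface $f_1=\dots=f_{e-2}=0$ has an $A_1$ or a simple elliptic singularity, and so is log canonical. Thus, for integral curves whose singularities have general leading forms, the relative Jacobian has a log canonical compactification without exceptional divisors near the curve if and only if no singularity is large.

If the total space is required to be smooth, as it is for planar curves, then a topological obstruction also excludes the remaining singularities with $e=4$.

\begin{theoremalpha}\label{ThmC}
Let $\calX\to B$ be a locally versal family of integral local complete intersection curves. Suppose that $J^d$ is birational over $B$ to a variety with quotient singularities that is proper and equidimensional over $B$. Then every singularity of every fiber embeds in a surface of multiplicity at most $3$ in $\bbC^3$.
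\end{theoremalpha}

We prove the first two theorems by studying one differential form. Locally on $B$, a volume form on $B$ and a basis of the Hodge bundle determine a volume form $\Omega$ on $J^d$. This form is regular along every divisor that is not exceptional. On a log canonical variety without exceptional divisors it can therefore acquire at worst simple poles under blowing up. We find a divisor along which it has a pole of order at least $2$ by rescaling a large singularity. The order is governed by the difference of two weights, one on the Hodge bundle and one on the deformation space (Theorem~\ref{ThmPole}). In the three minimal cases the weights are $68$ and $67$, $48$ and $42$, and $24$ and $23$. For Theorem~\ref{ThmB}, we integrate $|\Omega|^2$ over the coefficients of the last equation $f_{e-1}$. What remains is a power of the volume of a surface, and this is integrable when the surface is log canonical (Theorem~\ref{ThmInt}). The minimal model program then produces $Y$.

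Several of these ideas have antecedents. The extra components in \cite{AIK,Rego,KK}, like those of the Hilbert scheme of points in \cite{Iar}, are the closest earlier results, but they concern a fixed moduli space. The grading on the deformation space goes back to Pinkham \cite{Pin}, and weights of the Hodge and canonical bundles at curves with a $\mathbb G_m$-action were used by Alper, Fedorchuk and Smyth \cite{AFS} to study $\overline{M}_g$. That equidimensional families with rational singularities constrain direct images of the canonical sheaf is a theme of \cite{Kol86}. The passage from a regular volume form to a compactification with trivial canonical bundle follows the method used for Lagrangian fibrations by Sacc\`a \cite{Sac} and by Liu, Liu and Xu \cite{LLX}.

Some questions are left open. We do not determine when the compactification in Theorem~\ref{ThmB} is flat. Nor do we decide the existence of a compactification without exceptional divisors for singularities that are not large and do not lie on a log canonical surface. Some hypothesis on the singularities of $Y$ is needed in Theorem~\ref{ThmA}, since the normalization of $\bbP^g\times B$ in the function field of $J^d$, for any generically finite rational map $J^d\dashrightarrow\bbP^g\times B$ over $B$, is equidimensional over $B$.

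The paper has the following plan. In \S\ref{SecPre} we introduce the form $\Omega$ and collect the results that we quote. The two estimates are proved in \S\ref{SecInt} and \S\ref{SecPole}. The main theorems are deduced in \S\ref{SecProofs}, and \S\ref{SecEx} contains examples.

\subsection*{Conventions}
\begin{convention}
We work over $\bbC$. Varieties are irreducible, and germs are taken in the analytic topology.
\end{convention}
\begin{convention}
All \textbf{curves} are projective, connected, reduced local complete intersections. The \textbf{genus} is the arithmetic genus.
\end{convention}
\begin{convention}
A \textbf{family} of curves is a flat projective morphism $\pi\colon\calX\to B$ to a smooth variety. It is \textbf{locally versal} if the Kodaira--Spencer map $T_bB\to\bigoplus_{x\in X_b}T^1_{X_b,x}$ is surjective for all $b$. Every curve is a fiber of such a family.
\end{convention}
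\begin{convention}
If $\alpha$ is a holomorphic form of top degree, then $|\alpha|^2$ is the associated positive measure.
\end{convention}

\section{Preliminaries on versal families and volume forms}\label{SecPre}

Throughout, $\pi\colon\calX\to B$ is a locally versal family of curves of genus $g\ge1$.

\subsection{Versal families}
We need the following description of $\calX$ near a singular point of a fiber.

\begin{fact}[{\cite[Ch.~6]{Loo}}]\label{FactVersal}
Let $f=(f_1,\dots,f_{e-1})$ define a reduced curve germ in $(\bbC^e,0)$, and let $T^1_f$ be the quotient of $(\bbC\{x\}/(f))^{e-1}$ by the submodule generated by the vectors $\partial f/\partial x_k$. If $G_1,\dots,G_r$ span $T^1_f$ (resp.\ form a basis), then $f+\sum s_jG_j=0$ is a versal (resp.\ miniversal) deformation. Every deformation over a smooth base is pulled back from the miniversal one, by a map that is a submersion if the Kodaira--Spencer map is surjective.
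\end{fact}

Thus $(B,b)$ is smooth over the product of the miniversal bases of the singularities of $X_b$, and $B^\circ$ is dense in $B$. Let $P$ be the space of polynomials of degree at most $N$ in each of the variables $x_1,\dots,x_e$. For large $N$, the deformation
\begin{equation}\label{EqPoly}
f_1+u_1=\dots=f_{e-1}+u_{e-1}=0,\qquad u\in P^{e-1},
\end{equation}
is versal. We call it the \textbf{polynomial family}.

\begin{lemma}\label{LemCodim}
Let $\Sigma\subset B$ be a subvariety, and let $e\ge2$ be the largest embedding dimension of a point of $X_b$, for general $b\in\Sigma$. Then $\operatorname{codim}\Sigma\ge e^2-e-1$. In particular, the fibers have planar singularities outside a subset of codimension at least $5$.
\end{lemma}
\begin{proof}
Work near a general $b\in\Sigma$. By Fact~\ref{FactVersal}, we may count in the polynomial family of a point of embedding dimension $e$. The pairs $(x,u)$ for which $f+u$ and its first derivatives vanish at $x$ have codimension $(e-1)(e+1)$ in $\bbC^e\times P^{e-1}$. Now project to $P^{e-1}$.
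\end{proof}

\subsection{The volume form}
Our statements are local on $B$. We may therefore fix a nowhere vanishing top form $\beta$ on $B$, a basis $\omega_1,\dots,\omega_g$ of the vector bundle $\pi_*\omega_{\calX/B}$, and a non-zero function $\delta$ that vanishes on $B\setminus B^\circ$. The $\omega_i$ define translation-invariant relative $1$-forms on $J^d$, and we set
\[
\Omega:=\beta\wedge\omega_1\wedge\dots\wedge\omega_g .
\]
For $b\in B^\circ$, let $D(b)$ be the volume of the fiber $J^d_b$ with respect to $|\omega_1\wedge\dots\wedge\omega_g|^2$. It does not depend on $d$. Because the Abel map $X_b^g\to J^g_b$ has degree $g!$,
\begin{equation}\label{EqD}
D(b)=\frac1{g!}\int_{X_b^g}\bigl|\det(\omega_i(p_k))\bigr|^2 .
\end{equation}

\begin{lemma}\label{LemL2}
Let $\tilde J$ be a smooth variety that is projective over $B$ and restricts to $J^d$ over $B^\circ$.
\begin{enumerate}[(i)]
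\item If $D$ is integrable near $b\in B$, then $\Omega$ is regular on $\tilde J$ over a neighborhood of $b$.
\item If $\tilde J\setminus J^d$ is a normal crossing divisor and $\Omega$ has at most simple poles, then $|\delta|^{2\epsilon}D$ is locally integrable on $B$ for every $\epsilon>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The push-forward of $|\Omega|^2$ to $B$ is $D\,|\beta|^2$. A square-integrable meromorphic top form has no poles, which gives (i). In (ii), the function $\delta$ vanishes on every polar divisor of $\Omega$, and $|t|^{2\epsilon-2}$ is integrable on a disc.
\end{proof}

\subsection{Log canonical singularities and minimal models}
We use three results from birational geometry.

\begin{fact}[{\cite[Thm.~1.5]{GKKP}}]\label{FactGKKP}
Let $(Y,\Delta)$ be log canonical and $\tilde Y\to Y$ a log resolution. A differential form of any degree that is regular on the smooth locus of $Y$ has at most logarithmic poles on $\tilde Y$.
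\end{fact}

\begin{fact}[{Inversion of adjunction; \cite{EM}, \cite[Ch.~4]{Kol23}}]\label{FactInv}
Let $Z\to T$ be a flat morphism to a smooth variety, with local complete intersection fibers. Suppose that the fiber through $z\in Z$ is normal and log canonical at $z$. Then near $z$ the variety $Z$ is log canonical, and each of its log canonical centers dominates $T$. In particular, if the general fiber is smooth, then $Z$ has canonical singularities near $z$.
\end{fact}

\begin{fact}[{\cite[Thm.~1.8]{Bir}, \cite[Thm.~1.2]{BCHM}}]\label{FactMMP}
Let $(Z,\Delta)$ be a $\bbQ$-factorial klt pair with $\Delta$ a $\bbQ$-divisor, and let $Z\to B$ be a projective surjection with connected fibers.
\begin{enumerate}[(i)]
\item Suppose that $K_Z+\Delta\sim_{\bbQ}M\ge0$, where $M$ is vertical and every prime divisor of $B$ is dominated by a prime divisor of $Z$ that is not a component of $M$. Then a $(K_Z+\Delta)$-minimal model program over $B$ terminates with a model on which $M$ is contracted.
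\item If $K_Z+\Delta$ is big over $B$, then its ring of sections over $B$ is finitely generated, and the $\Proj$ of this ring is the log canonical model of $(Z,\Delta)$ over $B$.
\end{enumerate}
\end{fact}

\section{Curves on Log Canonical Surfaces}\label{SecInt}

In this section we bound $D$ from above.

\begin{thm}\label{ThmInt}
If every singularity of $X_b$ lies on a log canonical surface, then $D$ is integrable near $b$.
\end{thm}

The proof rests on two lemmas about a single singularity $f=0$. We use the polynomial family \eqref{EqPoly} with $N\ge g$. Let $U\subset\bbC^e$ be a small polydisc about $0$, and let $1\le n\le g$. Given $p=(p_1,\dots,p_n)\in U^n$, let $E_p\colon P\to\bbC^n$ be evaluation at the points $p_k$. Declare the monomials to be an orthonormal basis of $P$, and set
\[
\nu_n(p):=\det(E_pE_p^*).
\]
By the Cauchy--Binet formula, this is the sum of the squared absolute values of the $n\times n$ minors of $E_p$. It is positive when the $p_k$ are distinct.

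\begin{lemma}\label{LemAlt}
Let $\varphi_1,\dots,\varphi_n$ be holomorphic and bounded by $1$ on the polydisc $2U$. Then $|\det(\varphi_i(p_k))|^2\le C\,\nu_n(p)$ for all $p\in U^n$, where $C$ does not depend on $p$ or on the $\varphi_i$.
\end{lemma}
\begin{proof}
For $j=1,\dots,e$ in turn, replace $\varphi_i$ by its remainder on division by $\prod_k(x_j-x_j(p_k))$. The result is an element of $P$ with the same values at the $p_k$. Its coefficients are bounded independently of $p$, by the Cauchy integral formula for the remainder. Now apply Cauchy--Binet.
\end{proof}

Let $C_u\subset U$ be the curve \eqref{EqPoly}, and let
\[
\eta_u:=\frac{dx_1\wedge\dots\wedge dx_e}{d(f_1+u_1)\wedge\dots\wedge d(f_{e-1}+u_{e-1})}
\]
be the generator of its dualizing sheaf. Define
\[
\Lambda_n(u):=\int_{C_u^n}\nu_n(p)\prod_{k=1}^n|\eta_u(p_k)|^2 .
\]

\begin{lemma}\label{LemLambda}
Suppose that $f_1=\dots=f_{e-2}=0$ is a normal log canonical surface germ. If $U$ is small enough, then $\Lambda_n$ is integrable near $u=0$.
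\end{lemma}
\begin{proof}
Write $u=(u',w)$ with $u'\in P^{e-2}$ and $w=u_{e-1}$. Let $S_{u'}\subset U$ be the surface defined by the first $e-2$ equations, and let $\sigma_{u'}$ be the residue form that generates its dualizing sheaf. For almost all $u'$ this surface is smooth. Fix such a $u'$, and consider the manifold of pairs $(w,p)$, where $w$ lies in a small ball $W\subset P$, the points $p_k\in S_{u'}$ are distinct, and $(f_{e-1}+w)(p_k)=0$ for all $k$. It carries the top form
\[
\frac{dw\wedge\bigwedge_k\sigma_{u'}(p_k)}{\bigwedge_kd\bigl((f_{e-1}+w)(p_k)\bigr)}.
\]
We integrate its squared absolute value against $\nu_n(p)$ in two ways. Integrating first in $p$ gives $\int_W\Lambda_n(u',w)\,|dw|^2$. On the other hand, for fixed $p$, the equations cut out a translate of $\ker E_p$ in $P$. The integral of the measure over this fiber is the Euclidean volume of its intersection with $W$, divided by $\det(E_pE_p^*)=\nu_n(p)$. The two factors $\nu_n(p)$ cancel, and we obtain
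\[
\int_W\Lambda_n(u',w)\,|dw|^2\le C\int_{S_{u'}^n}\prod_k|\sigma_{u'}(p_k)|^2 .
\]

It remains to integrate the right-hand side over $u'$. The surface $S_0$ has at worst an isolated complete intersection singularity, so by finite determinacy we may assume from the outset that its equations are polynomials. Let $\calS^n\to P^{e-2}$ be the $n$-fold fiber power of the family of surfaces. Near the origin, this morphism is flat with complete intersection fibers, its central fiber $S_0^n$ is normal and log canonical, and its general fiber is smooth. By Fact~\ref{FactInv}, $\calS^n$ has canonical singularities there. Hence the generator $du'\wedge\bigwedge_k\sigma_{u'}(p_k)$ of its dualizing sheaf is square-integrable near the origin, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmInt}]
Choose a polynomial family, with parameter $u_x$, for each singular point $x$ of $X_b$. Both $(B,b)$ and the product of these parameter spaces are smooth over the product of the miniversal bases. Let $B'$ be their fiber product. Then $B'\to B$ is a submersion, so it is enough to show that $D$ is integrable on $B'$. The $u_x$ together form part of a coordinate system on $B'$.

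Cover the fibers near $X_b$ by the curves $C_{u_x}$ and by finitely many families of discs on which $\pi$ is smooth. On $C_{u_x}$ we have $\omega_i=\varphi_i\,\eta_{u_x}$, where the $\varphi_i$ are holomorphic and uniformly bounded on the ambient polydisc. On the discs, the $\omega_i$ are uniformly bounded. The domain of integration in \eqref{EqD} is covered by finitely many products of these charts. Consider a product that contains $n_x$ copies of $C_{u_x}$. Expand the determinant by Laplace's rule, grouping the points by their charts, and apply Lemma~\ref{LemAlt} to the minors. The contribution of this product to $D$ is then at most a constant times $\prod_x\Lambda_{n_x}(u_x)$, where $\Lambda_0:=1$. This function is integrable by Lemma~\ref{LemLambda} and Fubini's Theorem.
\end{proof}

\section{Rescaling a Singularity}\label{SecPole}

We now bound $D$ from below.

\begin{defi}
Let $\bd=(d_1,\dots,d_{e-1})$ be positive integers. A curve germ is \textbf{ordinary of type $\bd$} if it is defined in $(\bbC^e,0)$ by equations $f_i=F_i+(\text{terms of degree}>d_i)$, where the $F_i$ are homogeneous of degree $d_i$ and define $\prod d_i$ distinct lines. Let $R=\bbC[x]/(F)$ and $h(j)=\dim R_j$, so that
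\[
\sum_jh(j)t^j=\frac{\prod_i(1-t^{d_i})}{(1-t)^e}.
\]
Set $a:=\sum d_i-e$ and $\rho(n):=\sum_{0\le j<n}(n-j)h(j)$, and define
\[
L(\bd):=\rho(a),\qquad A(\bd):=\sum_i\rho(d_i)-e .
\]
\end{defi}

We allow some $d_i$ to equal $1$, so in this section $e$ may exceed the embedding dimension. Appending a $1$ to $\bd$ changes neither $L$ nor $A$. From now on we assume that $a\ge1$.

\begin{thm}\label{ThmPole}
Suppose that $X=X_b$ has an ordinary singularity $x$ of type $\bd$ with $L(\bd)>A(\bd)$. Then for every neighborhood of $b$ there is an $\epsilon>0$ such that $|\delta|^{2\epsilon}D$ is not integrable on it.
\end{thm}

The next two lemmas identify $A$ and $L$ as weights. A vector of polynomials $G=(G^1,\dots,G^{e-1})$ has \textbf{weight} $m$ if each $G^i$ is homogeneous of degree $d_i-m$.

\begin{lemma}\label{LemA}
The space $T^1_f$ has a basis $G_1,\dots,G_r$, of weights $m_1,\dots,m_r$, such that $\sum_{m_j>0}m_j\le A(\bd)$.
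\end{lemma}
\begin{proof}
Consider first the graded space $T^1_F$. In positive weight, the only relations imposed on $R^{e-1}$ are the $e$ vectors $\partial F/\partial x_k$, which have weight $1$. They are linearly independent, because a relation among them is a constant vector that is tangent to each of the lines, and there are at least two lines. So for $m>0$ the weight $m$ part of $T^1_F$ has dimension $\sum_ih(d_i-m)$, less $e$ when $m=1$. The positive weights of a homogeneous basis of $T^1_F$ therefore add up to $A(\bd)$.

Replacing $F$ by $f$ in a relation changes it by terms of smaller weight. By induction on the weight, the positive weight basis vectors of $T^1_F$, together with the vectors of weight at most $0$, span $T^1_f$. Extract a basis from this spanning set.
\end{proof}

The tangent cone of $X$ at $x$ is $\operatorname{Spec}R$, which is reduced. Hence $X$ has one smooth branch tangent to each line, and a germ lies in $\fm_x^j$ if and only if it vanishes to order at least $j$ on every branch. The generator $\eta=dx/df$ of $\omega_{X,x}$ has a pole of order exactly $a+1$ on every branch. Consequently $\fm_x^a\,\eta$ consists of those sections of $\omega_{X,x}$ that have at most simple poles on the branches.

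\begin{lemma}\label{LemL}
The map $H^0(X,\omega_X)\to\omega_{X,x}/\fm_x^a\,\eta$ is surjective.
\end{lemma}
\begin{proof}
Let $\xi\in\omega_{X,x}$. On the normalization of $X$ there is a differential $\xi'$ that is holomorphic away from the preimages of $x$, has no residues, and has the same polar terms of order at least $2$ as $\xi$. The germ $\xi-\xi'$ has at most simple poles, and its residues add up to zero because those of $\xi$ do. By Rosenlicht's description of the dualizing sheaf, it lies in $\omega_{X,x}$, and hence in $\fm_x^a\,\eta$. So $\xi'$ is a global section of $\omega_X$ with the same image as $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmPole}]
We construct a chart of a weighted blow-up of the fiber power $\calX^g_B$ on which the form $\beta\wedge\det(\omega_i(p_k))$ has a pole of order at least $2$.

\emph{Choice of bases and points.} Let $\varphi_1,\dots,\varphi_\gamma$ be a homogeneous basis of $\bigoplus_{j<a}R_j$, of degrees $j_1,\dots,j_\gamma$. Then $\sum_i(a-j_i)=L(\bd)$. By Lemma~\ref{LemL}, after a constant change of basis we may assume that, on $X$,
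\begin{equation}\label{EqBasis}
\omega_i\equiv\varphi_i\,\eta\ \ (i\le\gamma),\qquad\omega_i\equiv0\ \ (i>\gamma)\qquad\pmod{\fm_x^a\,\eta}.
\end{equation}
Choose non-zero points $z_1^0,\dots,z_\gamma^0$ of the cone $F=0$ with $\det(\varphi_i(z_k^0))\ne0$. Choose a linear form $\ell$ that is non-zero on each of the lines, scaled so that $\ell(z_1^0)=1$. Finally, choose smooth points $p^0_{\gamma+1},\dots,p^0_g$ of $X$ with $\det(\omega_i(p_k^0))_{i,k>\gamma}\ne0$, and a fiber coordinate $v_k$ on $\calX$ near each of them.

\emph{The chart.} Take $G_1,\dots,G_r$ as in Lemma~\ref{LemA}. By Fact~\ref{FactVersal}, there are coordinates $(s_1,\dots,s_r,u)$ on $(B,b)$ such that $\calX$ is given near $x$ by $f+\sum s_jG_j=0$. Substitute $tz$ for the coordinate on $\bbC^e$, and $t^{m_j}\sigma_j$ for $s_j$ whenever $m_j>0$. After division by $t^{d_i}$, the equations become
\begin{equation}\label{EqRescaled}
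t^{-d_i}f_i(tz)+\sum_{m_j>0}\sigma_jG_j^i(z)+\sum_{m_j\le0}t^{-m_j}s_jG^i_j(z)=0 .
\end{equation}
They are holomorphic in $t$, and they reduce to $F(z)=0$ when $t$, $\sigma$ and $s$ vanish. By the Implicit Function Theorem, the solution $z_k$ near $z_k^0$ is a holomorphic function of these parameters and of $y_k:=\ell(z_k)$. Fix $y_1=1$, and let $Q$ be a small polydisc with coordinates
\[
t,\quad(\sigma_j)_{m_j>0},\quad(s_j)_{m_j\le0},\quad u,\quad y_2,\dots,y_\gamma,\quad v_{\gamma+1},\dots,v_g,
\]
centered at the point given by $t=\sigma=s=u=0$, the $z_k^0$ and the $p_k^0$. Map $Q$ to $\calX^g_B$ by taking $p_k=tz_k$ for $k\le\gamma$, and taking $p_k$ to be the point with coordinate $v_k$ for $k>\gamma$. We have $\dim Q=\dim B+g$. Since $t=\ell(p_1)$, the map is injective on $\{t\ne0\}$, and so it is an open embedding there.

\emph{The order of the pole.} Define a $g\times g$ matrix $M$ on $Q$ by
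\[
M_{ik}=\frac{\omega_i}{d\ell/\ell}(p_k)\ \ (k\le\gamma),\qquad M_{ik}=\frac{\omega_i}{dv_k}(p_k)\ \ (k>\gamma).
\]
The generator of the relative dualizing sheaf near $x$ is $t^{-a}$ times the corresponding generator for \eqref{EqRescaled}, and the latter is a unit times $d\ell/\ell$ near $z_k^0$. So $t^aM$ is holomorphic. Put $A':=\sum_{m_j>0}m_j$. The wedge product of the forms $d\ell(p_k)/\ell(p_k)$ is $\frac{dt}t\wedge\bigwedge_{k\ge2}\frac{dy_k}{y_k}$. Therefore
\begin{equation}\label{EqPull}
\beta\wedge\det(\omega_i(p_k))=t^{A'-1}\,\det M\cdot(\text{a nowhere vanishing top form on }Q).
\end{equation}

Restrict $M$ to the $t$-axis of $Q$. Along this axis the curve is constantly $X$, so \eqref{EqBasis} applies. For $i,k\le\gamma$ it gives
\[
M_{ik}=t^{j_i-a}\bigl(c_k\,\varphi_i(z_k^0)+O(t)\bigr),\qquad c_k\ne0,
\]
and all other entries are holomorphic at $t=0$. Multiply the $i$-th row by $t^{a-j_i}$ for each $i\le\gamma$, and let $t\to0$. The limit is a block triangular matrix, and both diagonal blocks are invertible by our choice of points. Thus $\det M$ has order exactly $-L(\bd)$ on the $t$-axis. Its order along the divisor $\{t=0\}$ is then at most $-L(\bd)$.

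It follows that the form \eqref{EqPull} has a pole of order at least $1+L(\bd)-A(\bd)\ge2$ along $\{t=0\}$. The pull-back of $\delta$ to $Q$ is not identically zero, so near a general point of $\{t=0\}$ it is a unit times a power of $t$. Hence, for small $\epsilon$, the integral over $Q$ of $|\delta|^{2\epsilon}$ times the measure of \eqref{EqPull} is infinite. By \eqref{EqD}, this proves the theorem.
\end{proof}

We will apply the theorem to the following three types.
\begin{equation}\label{EqTable}
\begin{array}{c|c|c|l|c|c}
\bd&e&a&h(0),h(1),\dots&L(\bd)&A(\bd)\\ \hline
(4,4)&3&5&1,3,6,10,13,15,16&68&35+35-3=67\\
(2,3,3)&4&4&1,4,9,14,17,18&48&6+20+20-4=42\\
(2,2,2,2)&5&3&1,5,11,15,16&24&4\cdot7-5=23
\end{array}
\end{equation}

\begin{lemma}\label{LemAdj}
If $X_b$ has a large singularity, then every neighborhood of $b$ contains a point whose fiber has an ordinary singularity of some type $\bd$ with $L(\bd)>A(\bd)$.
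\end{lemma}
\begin{proof}
Let $f$ be equations as in the definition of a large singularity. Take $\bd=(4,4)$ if $e=3$, $\bd=(2,3,3)$ if $e=4$, and $\bd=(1,\dots,1,2,2,2,2)$ if $e\ge5$. Then $\ord f_i\ge d_i$ for all $i$, and $L(\bd)>A(\bd)$ by \eqref{EqTable}. Let $F_i$ be general forms of degree $d_i$. For all but finitely many $\tau$, the germ $f+\tau F=0$ at the origin is ordinary of type $\bd$. By Fact~\ref{FactVersal}, for small $\tau$ it occurs on a fiber close to $X_b$.
\end{proof}

\section{Proofs of the Main Theorems}\label{SecProofs}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Suppose that $Y$ has no exceptional divisor. Shrink $B$ around a point whose fiber has a large singularity, so that $\Omega$ is defined. Let $\tilde J$ be a smooth variety, projective over $B$, that contains $J^d$ as the complement of a normal crossing divisor. Write $\psi\colon Y\dashrightarrow\tilde J$ for the given map.

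By Theorem~\ref{ThmInt} and Lemma~\ref{LemL2}(i), the form $\Omega$ is regular on $\tilde J$ over the open set of curves with planar singularities. By Lemma~\ref{LemCodim}, this open set contains the image of the generic point of every prime divisor of $Y$. The map $\psi$ is defined at these generic points, because $Y$ is normal and $\tilde J$ is proper over $B$. So $\psi^*\Omega$ is regular on the smooth locus of $Y$. Choose a log resolution $\tilde Y\to Y$ on which $\psi$ becomes a morphism. By Fact~\ref{FactGKKP}, $\psi^*\Omega$ has at most logarithmic poles on $\tilde Y$.

We claim that $\Omega$ has at most simple poles on $\tilde J$. The morphism $\tilde Y\to\tilde J$ is proper and dominant, so each prime divisor $\Gamma\subset\tilde J$ is dominated by a prime divisor $\Gamma'\subset\tilde Y$. At general points of $\Gamma$ and $\Gamma'$ there are coordinates in which $\psi$ is given by $(w,y,y')\mapsto(t,y)=(w^m,y)$, with $\Gamma=\{t=0\}$. If $\Omega$ is a unit times $t^{-k}\frac{dt}t\wedge dy$, then $\psi^*\Omega$ is a unit times $w^{-mk}\frac{dw}w\wedge dy$. Hence $k\le0$, which is the claim.

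By Lemma~\ref{LemL2}(ii), $|\delta|^{2\epsilon}D$ is locally integrable on $B$ for all $\epsilon>0$. This contradicts Lemma~\ref{LemAdj} and Theorem~\ref{ThmPole}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
The variety $J$ is smooth over $B$, and it is open in the projective $B$-scheme $\bar J$ of rank $1$, torsion-free sheaves of degree $g-1$ \cite{AK}. The theta divisor is Cartier and relatively ample on $\bar J$ \cite{Sou}, and hence on $J$. The relative cotangent bundle of $J$ is the pull-back of $\pi_*\omega_{\calX/B}$, so $\Omega$ is a nowhere vanishing top form on all of $J$.

Let $\tilde J\supset J$ be smooth and projective over $B$, with simple normal crossing boundary $F$. By Theorem~\ref{ThmInt} and Lemma~\ref{LemL2}(i), after shrinking $B$ the form $\Omega$ is regular on $\tilde J$. Thus
\[
K_{\tilde J}+\tfrac12F\sim_{\bbQ}M:=\operatorname{div}\Omega+\tfrac12F\ge0,\qquad\operatorname{Supp}M=F .
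\]
The divisor $F$ is vertical because $J$ is proper over $B^\circ$. Since $J\to B$ is smooth and surjective, the hypothesis of Fact~\ref{FactMMP}(i) holds. The minimal model program contracts $F$, and it contracts no other divisor, since every curve that is negative on $M$ lies in the support of $M$. We obtain a $\bbQ$-factorial klt variety $Y_0$, projective over $B$, that is isomorphic to $J$ in codimension $1$. In particular $K_{Y_0}\sim0$.

Let $\Theta_0\subset Y_0$ be the closure of $\Theta$. Its ring of sections over $B$ is $\calR$. For small rational $\epsilon>0$, the pair $(Y_0,\epsilon\Theta_0)$ is klt, and $K_{Y_0}+\epsilon\Theta_0\sim_{\bbQ}\epsilon\Theta_0$ is big over $B$. By Fact~\ref{FactMMP}(ii), $\calR$ is finitely generated and $Y=\Proj\calR$ is the log canonical model of this pair. This proves (i).

Because $\Theta$ is relatively ample on $J$, the natural map $J\to Y$ is an open immersion. The map $Y_0\dashrightarrow Y$ extracts no divisor, so $Y\setminus J$ has codimension at least $2$. This proves (iii), and it shows that $\Omega$ trivializes the canonical sheaf of $Y$. The log canonical model of a klt pair is a klt pair. Since $K_Y$ is Cartier, $Y$ is canonical, hence Cohen--Macaulay, hence Gorenstein. This proves (ii).

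Over the curves with planar singularities, $\bar J$ is smooth \cite{FGvS}, and $J$ is dense in each fiber \cite{AIK}. There $\bar J\setminus J$ has codimension at least $2$, and so $\bar J=\Proj\calR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
Let $f\colon Y\to B$ be the given model. Quotient singularities are log canonical, so by Theorem~\ref{ThmA} no singularity is large. It remains to exclude points of embedding dimension $4$.

Let $\bbV=R^1\pi_*\bbQ$ on $B^\circ$, and let $I_k$ be the intersection complex $\IC(B,\bigwedge^k\bbV)$, shifted so that it lies in degree $0$ over $B^\circ$. A general fiber of $f$ has rational singularities, so it maps to the corresponding Jacobian by a birational morphism. Its $k$-th cohomology therefore contains $\bigwedge^k\bbV$ as a summand. As $Y$ is a rational homology manifold, the Decomposition Theorem \cite{BBD} shows that $I_k[-k]$ is a summand of $Rf_*\bbQ$. The fibers of $f$ have dimension $g$, and $I_{2g-k}\cong I_k$. It follows that
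\begin{equation}\label{EqAmp}
\mathcal H^j(I_k)=0\qquad\text{for }j>k .
\end{equation}

Now let $\phi\colon H\to B$ be the relative Hilbert scheme of subschemes of length $2$. For a polynomial family, the corresponding space is open in an affine bundle over an open subset of the smooth variety $\Hilb^2(\bbC^e)$. Together with the same observation for length $1$, this shows that $H$ is smooth. If $e$ is the largest embedding dimension of $X_b$, then $\dim H_b=\max(2,e-1)$.

Suppose that a proper subvariety $\Sigma\subset B$ is the support of a summand of $R\phi_*\bbQ$. By the Goresky--MacPherson inequality (see \cite[\S7.3]{Ngo}), $2+\operatorname{codim}\Sigma\le2\dim H_b$ for general $b\in\Sigma$. If $e\ge3$, this gives $\operatorname{codim}\Sigma\le2e-4$, contrary to Lemma~\ref{LemCodim}. So $\Sigma$ meets the locus of integral curves with planar singularities. There are no proper supports over that locus, by the support theorem of \cite{MY,MS}. Macdonald's formula for the cohomology of $\operatorname{Sym}^2$ of a smooth curve therefore gives
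\[
R\phi_*\bbQ\cong\bigoplus_{k,i\ge0,\ k+i\le2}I_k[-k-2i].
\]
By \eqref{EqAmp}, no fiber $H_b$ has cohomology in degree greater than $4$. These fibers are projective, so $\dim H_b\le2$, and thus $e\le3$ for every fiber.
\end{proof}

\section{Examples}\label{SecEx}

\subsection{The threshold}
The difference $L-A$ changes sign exactly where an ordinary singularity becomes large. For $d$ lines in a plane,
\[
L=\binom d3,\qquad A=\binom{d+2}3-2 .
\]
For the types $(2,d)$ we have $a=d-1$, and so $A-L=\rho(d)-\rho(d-1)+2>0$. For the types $(3,d)$ with $d\ge3$ and $(2,2,d)$ with $d\ge2$ we have $a=d$, and the terms $\rho(d)$ cancel. Thus
\[
A(3,d)-L(3,d)=12,\qquad A(2,2,d)-L(2,2,d)=8
\]
for all such $d$, in agreement with Theorem~\ref{ThmInt}. These singularities have arbitrarily large multiplicity, so multiplicity alone is no obstruction in Theorem~\ref{ThmA}. By contrast,
\[
L(d,d)-A(d,d)=\binom{2d}4-2\binom d4-2\binom{d+3}4+3,
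\]
which equals $-12$ for $d=3$, equals $1$ for $d=4$, and grows like $d^4/2$.

\subsection{The universal Jacobian}
Four general quadrics in $\bbC^5$ meet in $16$ lines. By \eqref{EqTable}, this singularity has $\delta$-invariant
\[
\sum_j\bigl(16-h(j)\bigr)=15+11+5+1=32 .
\]
For any $g\ge32$, we may glue $16$ points of a smooth curve of genus $g-32$ to obtain an integral curve of genus $g$ with this singularity. Let $\mathcal U_g$ be the smooth algebraic stack of integral local complete intersection curves of genus $g$. Applying Theorem~\ref{ThmA} to a smooth chart at this curve, we find that for $g\ge32$ and any $d$, the universal Jacobian of degree $d$ has no flat projective extension over $\mathcal U_g$ with log canonical total space. Over the open substack of curves with planar singularities, whose complement has codimension at least $5$, the moduli space of torsion-free sheaves is such an extension, and it is smooth.

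\end{document}
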